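\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\tu}{\tilde{\mathbf u}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\br}{\mathbf r}
\newcommand{\bF}{\mathbf F}
\newcommand{\bN}{\mathbf N}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\dv}{div}
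\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Structural stability of subsonic boundary layers]{A short proof of the structural stability of subsonic boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Yang and Zhang proved that shear flows of Prandtl type are structurally stable for the two-dimensional steady compressible Navier-Stokes equations at every Mach number $m\in(0,1)$. We give a short, self-contained proof. A single energy identity treats all non-zero frequencies at once under the no-slip condition, and unique continuation from the wall closes the estimate. No operator splitting, Airy function or boundary corrector is needed. The low Mach number limit follows with a better rate. We also show that two side assertions of the original statement, on the total mass and on one fourth-order derivative, are false in general, and we prove their correct forms.
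\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $\Omega=\mathbb T_L\times\R_+$, where $\mathbb T_L=\R/2\pi L\mathbb Z$. A steady isentropic flow in $\Omega$ with viscosity $\nu$ obeys
\begin{equation}\label{NS}
\begin{cases}
\dv(\rho^\nu\bu^\nu)=0,\\
\dv(\rho^\nu\bu^\nu\otimes\bu^\nu)+\nabla P(\rho^\nu)-\nu\Delta\bu^\nu-\lambda\nu\nabla\dv\bu^\nu=\rho^\nu\bF^\nu,\\
\bu^\nu|_{y=0}=0,
\end{cases}
\end{equation}
where $\lambda\ge0$ and the pressure law $P$ is smooth. We ask whether a Prandtl layer of thickness $\sqrt\nu$ survives a perturbation of the force as $\nu\to0$.

For incompressible shear layers and small $L$, G\'erard-Varet and Maekawa \cite{GM} answered this by a Rayleigh-Airy iteration. Chen, Wu and Zhang \cite{CWZ} replaced the iteration by direct estimates, and treated other periods by compactness under a spectral assumption. Both works first change the boundary condition and then restore it with correctors. The compressible case is due to Li, Yang and Zhang \cite{LYZ}. Their proof adds to the Rayleigh-Airy iteration the quasi-compressible-Stokes iteration of \cite{YZ}, and builds correctors separately in three frequency ranges. We know of no other proof of their theorem.

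A different method has been developed on a finite interval in $x$. There one divides the stream function or the normal velocity by the background flow; see Guo-Nguyen \cite{GN}, Guo-Iyer \cite{GI}, Gao-Zhang \cite{GZ}, Iyer-Masmoudi \cite{IM} and, for compressible fluids, Guo-Wang \cite{GW}. A related multiplier argument for channel flows, going back to McLeod, appears in \cite{GGKRS}. We show that a quotient of this kind gives a short proof of the theorem of \cite{LYZ}.

\subsection{Main results}
The background flow is $(1,U_s(Y),0)$ with $Y=y/\sqrt\nu$. As in \cite{LYZ}, $U_s\in C^3(\R_+)\cap C^1(\overline{\R_+})$ satisfies
\begin{align}
&U_s(0)=0,\qquad \p_YU_s(0)=1,\qquad U_s(Y)>0\ \text{ for }Y>0,\label{U1}\\
&\sup_{Y>0}\,(1+Y)^s\Big(|1-U_s|+\sum_{i=1}^3|\p_Y^iU_s|\Big)<\infty\quad\text{for some }s>3.\label{U2}
\end{align}
The Mach number is $m=P'(1)^{-1/2}$. Whenever $m$ varies, we assume that $m^2P'$ stays bounded in $C^3([\frac12,\frac32])$. An example is $P(\rho^\nu)=(\rho^\nu)^\gamma/(\gamma m^2)$.

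Write $\rho^\nu=1+\rho$, $\bu^\nu=U_se_1+\bu$ and $\bF^\nu=-\p_Y^2U_se_1+\bF$, and set
\[
\rho=m^2p,\qquad \bu=(u,v),\qquad D=\dv\bu,\qquad W=(p,u,v).
\]
Then \eqref{NS} becomes
\begin{equation}\label{pert}
\cL W=\big(-\dv(\rho\bu),\ \bN(W)\big),\qquad \bu|_{y=0}=0,
\end{equation}
where, with $\Pi(p)=P(1+m^2p)-P(1)-p$,
\begin{align*}
\cL W&=\big(D+U_s\p_x\rho,\ \ U_s\p_x\bu+(v\p_yU_s+\nu\rho\p_y^2U_s)e_1+\nabla p-\nu\Delta\bu-\lambda\nu\nabla D\big),\\
\bN(W)&=(1+\rho)\bF-\dv\big((1+\rho)\bu\otimes\bu\big)-U_s\p_x(\rho\bu)-\rho v\p_yU_se_1-\nabla\Pi(p).
\end{align*}
For $m=0$ we put $\Pi=0$, and \eqref{pert} is then the incompressible system.

Let $f_0$ be the mean of $f$ in $x$, let $f_{\ne}=f-f_0$, and let $\|\cdot\|$ be the $L^2$ norm. Put $[W]=\|(p,u_{\ne},v)\|+\|W_0\|_{L^\infty}+\|v_0\|_{L^1}$. The norms of \cite{LYZ} are, with a fixed $s'>2$,
\begin{align*}
\|W\|_{\fX_2}&=[W]+\nu^{\frac12}\|\nabla W\|+\nu^{\frac{13}8}\|\nabla^2W\|,\\
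\|W\|_{\fX}&=\|W\|_{\fX_2}+\nu^{\frac{21}8}\|\nabla^3W\|+\nu^{\frac{29}8}\|\nabla^4\bu\|,\\
\|\bF\|_w&=\|(1+y)^{s'}\bF\|+\nu^{\frac{13}8}\|\nabla\bF\|+\nu^{\frac{21}8}\|\nabla^2\bF\|.
\end{align*}
We write $\|W\|_{\fX^\flat}$ for $\|W\|_\fX$ with the single derivative $\p_y^4u$ left out.

\begin{theorem}[Structural stability]\label{T1}
Let $m_0\in(0,1)$ and $\eta>0$, and assume \eqref{U1}-\eqref{U2}. There is $L_0>0$ such that the following holds for $L\in(0,L_0)$, $0<\nu\ll1$ and $m\in(0,m_0]$. If $\bF_0=0$ and $\|\bF\|_w\le\nu^{\frac98+\eta}$, then \eqref{pert} has a unique solution satisfying
\begin{equation}\label{main}
\|W\|_{\fX^\flat}\le C\|\bF\|_w,
\end{equation}
with $C$ independent of $\nu$ and $m$. Moreover:
\begin{itemize}
\item[(i)] $\nu^{\frac{29}8}\|\p_y^2(\p_y^2u-\rho\p_y^2U_s)\|\le C\|\bF\|_w$. If $\p_Y^4U_s$ is bounded, then $\|W\|_\fX\le C\|\bF\|_w$.
\item[(ii)] The mass, integrated first in $x$, is given by
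\begin{equation}\label{mass}
m^{-2}\iint_\Omega\rho\,dxdy=-\iint_\Omega\big[(1+\rho)v^2+\Pi(p)+y\rho F_2\big]\,dxdy.
\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{LYZ} with two changes. That statement asserts $\iint_\Omega\rho=0$ instead of \eqref{mass}, and it includes the bound on $\p_y^4u$ for profiles that are only $C^3$. We do not prove these two assertions, because they are false.

\begin{proposition}\label{P-false}
In Theorem \ref{T1}, let $P$ be strictly convex, $F_2=0$ and $F_1\not\equiv0$. Then $\iint_\Omega\rho<0$. If in addition $U_s$ belongs to $H^4$ on no interval, then $\p_y^4u\notin L^2(\Omega)$.
\end{proposition}

\begin{remark}
\begin{itemize}
\item[(i)] In \cite{LYZ}, zero mass is derived in the proof of Theorem 2.1 by integrating a penalized continuity equation, and the value of the normal velocity at infinity is dropped. By \eqref{mass}, the mass does vanish to first order in $\bF$. The fourth derivative of $U_s$ is used there in the proof of Lemma 8.5.
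\item[(ii)] The proof in \cite{LYZ} also uses $U_s\le1$, which is not among \eqref{U1}-\eqref{U2}. We do not need it. The flow has to be subsonic only at infinity.
\item[(iii)] We prove a stronger result, Theorem \ref{T-nat}. The weight of the second derivatives improves from $\nu^{13/8}$ to $\nu^{3/2}$, the order expected in \cite[Remark 7.1]{LYZ}. Our constants are not explicit, since one step uses compactness.
\end{itemize}
\end{remark}

The same estimates give \cite[Theorem 1.2]{LYZ}, where the powers of $\nu$ below are $-\frac58-$ and $-\frac98-$.

\begin{theorem}[Low Mach number limit]\label{T2}
Under the assumptions of Theorem \ref{T1}, the system \eqref{pert} with $m=0$ has a solution $W^{\rm in}$ with $\|W^{\rm in}\|_\fX\le C\|\bF\|_w$. The solution $W^m$ of Theorem \ref{T1} satisfies
\[
\|W^m-W^{\rm in}\|_{\fX_2}\le Cm^2\nu^{-\frac12}\|\bF\|_w,\qquad
\|W^m-W^{\rm in}\|_{L^\infty}\le Cm^2\nu^{-1}|\log\nu|^{\frac12}\|\bF\|_w.
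\]
\end{theorem}

\subsection{Strategy of proof}
The zero mode is solved by integration in Section \ref{S2}. The main point is Section \ref{S3}, which replaces Sections 3--7 of \cite{LYZ}.

\smallskip
\noindent(i) \underline{\it The multiplier.} Let $\phi$ be the stream function of the linearized momentum, let $G=\phi/U_s$, and put $\bw=\nabla^\perp G-\rho e_1$. This field is the $x$-derivative of the Lagrangian displacement of Frieman and Rotenberg \cite{FR}. For $m=0$ it is the quotient variable of \cite{GZ,IM}. When we test the momentum equation with $\bw$, the inviscid terms are purely imaginary, and the viscous boundary terms have a good sign. As a result, every norm we need is controlled by $\|U_s\bw\|$ and the force, uniformly in the frequency.

\smallskip
\noindent(ii) \underline{\it Unique continuation.} In \cite{GZ} the remaining norm is recovered with the weight $L-x$, which has no periodic analogue. We argue by contradiction as the frequency tends to infinity. By (i), the limit solves the inviscid equations and keeps \emph{both} boundary conditions, so it vanishes by Gronwall's inequality. The condition $m<1$ then prevents the norm from escaping to $Y=\infty$.

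\smallskip
\noindent(iii) \underline{\it Higher derivatives.} As in \cite{KN,LYZ}, the term $\dv(\rho\bu)$ is kept in the linear operator. We estimate it by an idea of Beir\~ao da Veiga \cite{BdV}: the divergence of the momentum equation relates $\Delta p$ to $\Delta D$, and $D$ vanishes on the wall. One inequality, Lemma \ref{L-pD}, serves at every order.

\medskip
\noindent{\bf Notations:} Constants in $\lesssim$ may depend on $U_s,\lambda,m_0$, the bound on $m^2P'$ and, outside Section \ref{S3}, on $L$. They do not depend on $\nu$ or on $m\in[0,m_0]$. We set $\kappa=(1+\lambda)\nu$, $\ell=|\log\nu|^{1/2}$, $\p_y^{-1}f=-\int_y^\infty f$, $\langle f,g\rangle=\int f\cdot\bar g$ and
\[
\|f\|_j=\sum_{i\le j}\nu^i\|\nabla^if\|,\qquad \|f\|_*=\|f\|_{L^\infty}+\|\nabla f\|_1 .
\]
We use the Hardy inequalities $\|f/y\|\le2\|\p_yf\|$ for $f(0)=0$, and $\|\p_y^{-1}f\|_{L^q}\le q\|yf\|_{L^q}$ for $q=1,2$. By \eqref{U1}-\eqref{U2}, $U_s$ is comparable to $\min\{Y,1\}$, and
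\begin{equation}\label{Ubd}
\|y\p_yU_s\|_{L^\infty}+\sqrt\nu\|y\p_y^2U_s\|_{L^\infty}+\|y\p_y^2U_s\|_{L^1_y}\lesssim1 .
\end{equation}

\section{Linear stability of zero mode}\label{S2}
We consider $\cL W=S$ with $\bu|_{y=0}=0$. The source $S=(g,\bff)$ is always assumed to satisfy $g_0=\p_yb$ and $\bff_0=\p_y\bh$, where $b(0)=0$ and the second of the following norms is finite:
\begin{align*}
\|W\|_{X^1}&=[W]+\sqrt\nu\big(\|\nabla p\|+\|\nabla\bu\|_1\big),\\
\|S\|_{Z^1}&=\|g\|_1+\|\bff\|+\nu^{-1}\|(b,h_1)\|_{L^1}+\nu^{-\frac12}\|(b,\bh)\|.
\end{align*}
The zero mode satisfies
\begin{equation}\label{zero}
\p_yv_0=g_0,\qquad v_0\p_yU_s+\nu\rho_0\p_y^2U_s-\nu\p_y^2u_0=f_{1,0},\qquad \p_yp_0-\kappa\p_y^2v_0=f_{2,0}.
\end{equation}

\begin{theorem}\label{T-zero}
The system \eqref{zero} with $\bu_0(0)=0$ has exactly one solution of finite $X^1$ norm, and $\|W_0\|_{X^1}\lesssim\|S\|_{Z^1}$.
\end{theorem}
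\begin{proof}
Since $v_0(0)=0$ and $p_0,\p_y\bu_0\in L^2$, all constants of integration are determined:
\begin{equation}\label{zero-sol}
v_0=b,\qquad p_0=h_2+\kappa g_0,\qquad \nu\p_yu_0=-h_1+\p_y^{-1}\big(b\p_yU_s+\nu\rho_0\p_y^2U_s\big).
\end{equation}
The first two formulas give $\|v_0\|_{L^1}+\|(p_0,v_0)\|_{H^1}+\nu\|\p_y^2v_0\|\lesssim\|S\|_{Z^1}$. This also bounds $(p_0,v_0)$ in $L^\infty$. By Hardy's inequality, \eqref{Ubd} and \eqref{zero},
\begin{align*}
\|u_0\|_{L^\infty}\le\|\p_yu_0\|_{L^1}&\lesssim\nu^{-1}\|(b,h_1)\|_{L^1}+\|p_0\|_{L^\infty},\\
\sqrt\nu\|\p_yu_0\|+\nu\|\p_y^2u_0\|&\lesssim\nu^{-\frac12}\|(b,h_1)\|+\|p_0\|+\|\bff_0\|.\qedhere
\end{align*}
\end{proof}

\section{Linear stability of non-zero modes}\label{S3}
On the mode $e^{ikx}$ we replace $\p_x$ by $ik$, also inside $\nabla$ and $\|\cdot\|_j$. The equation $\cL W=(g,\bff)$ is then a system on $\R_+$, and we let $k$ be a real parameter.

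\begin{theorem}\label{T-non}
There are $k_0\ge1$ and $\nu_0>0$ such that the following holds for $|k|\ge k_0$, $\nu\le\nu_0$ and $m\in[0,m_0]$. For every $(g,\bff)\in H^1\times(L^2)^2$, the equation $\cL W=(g,\bff)$ has a unique solution in $H^1\times(H^2\cap H^1_0)^2$, and
\begin{equation}\label{non}
\|W\|+\sqrt\nu\big(\|\nabla p\|+\|\nabla\bu\|_1\big)\lesssim\|g\|_1+\|\bff\|.
\end{equation}
\end{theorem}

From now on $L_0=1/k_0$. By conjugation we may assume $k>0$. In Sections \ref{S3.1}--\ref{S3.3}, $W$ is a solution in the above class with $g=0$.

\subsection{The quotient variables}\label{S3.1}
In Sections \ref{S3.1}--\ref{S3.3} we work in the variable $Y$. Thus $U=U_s$, primes denote $\p_Y$, and
\[
\alpha=k\sqrt\nu,\qquad\nabla=(i\alpha,\p_Y),\qquad D=i\alpha u+v'.
\]
The continuity equation reads $D=-i\alpha U\rho$. Hence $\phi=iv/\alpha$ satisfies $\phi'=u+U\rho$. Define
\begin{equation}\label{w}
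G=\frac\phi U,\qquad \bw=(w_1,w_2)=(G'-\rho,\,-i\alpha G).
\end{equation}

We first check that $G\in H^2$ and $G(0)=0$. Only a neighborhood of $0$ matters. Since $u\in H^2$ and $u(0)=0$, we have $u/Y=\int_0^1u'(tY)dt\in H^1(0,1)$. So $\phi'=Y\psi$ with $\psi\in H^1(0,1)$. Then $\phi/Y^2=\int_0^1t\psi(tY)dt$ and $(\phi/Y)'=\psi-\phi/Y^2$ belong to $H^1(0,1)$. As $Y/U\in W^{2,\infty}(0,1)$, the claim follows. In particular $\bw\in H^1$ and $w_2(0)=0$.

From \eqref{w} we get $\dv\bw=-i\alpha\rho$ and
\begin{equation}\label{uw}
\begin{aligned}
u&=Uw_1+U'G,& i\alpha u&=i\alpha Uw_1-U'w_2,& u'&=Uw_1'+U'(2w_1+\rho)+U''G,\\
v&=Uw_2,& i\alpha v&=i\alpha Uw_2,& v'&=Uw_2'+U'w_2 .
\end{aligned}
\end{equation}
The two convection terms add up to $ik(U\bu-U'\phi e_1)=ikU^2\bw$. So the momentum equation is
\begin{equation}\label{mom}
ikU^2\bw+\nu^{-\frac12}\nabla p=\Delta\bu+\lambda\nabla D-U''\rho e_1+\bff .
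\end{equation}
We shall use three quantities:
\[
A=\|U\bw\|,\qquad N=\|\bw\|,\qquad B=\|\sqrt U\nabla\bw\|.
\]
Note that $A\lesssim N$ and $\alpha A\lesssim B$.

\begin{lemma}\label{L-p}
If $\nu$ is small and $k$ is large, then
\begin{equation}\label{p-est}
\|p\|\lesssim A+\|\bff\|,\qquad \|\nabla p\|+\sqrt\nu\|\nabla^2\bu\|\lesssim B+\|\bff\|.
\end{equation}
\end{lemma}
\begin{proof}
Return for a moment to the variable $y$, in which $D=-ikm^2U_sp$ vanishes at $y=0$ and
\[
\re\langle\nabla p,\nabla D\rangle=\re\langle\p_yp,-ikm^2p\,\p_yU_s\rangle\lesssim\nu^{-\frac12}\|\nabla p\|^2 .
\]
Apply Lemma \ref{L-pD} with $j=1$ and $\br=\bff-ikU^2\bw-U''\rho e_1$. For small $\nu$ it gives $\|\nabla p\|+\nu\|\nabla^2\bu\|\lesssim\|\br\|$. In the variable $Y$ this reads
\[
k\|p\|+\nu^{-\frac12}\|\nabla p\|+\|\nabla^2\bu\|\lesssim\|\bff\|+kA+\|p\|.
\]
For large $k$ the last term is absorbed. Dividing by $k$ gives the first bound. Multiplying by $\sqrt\nu$ and using $\alpha A\lesssim B$ gives the second.
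\end{proof}

\subsection{The energy identity}\label{S3.2}
\begin{lemma}\label{L-en}
If $\nu$ is small and $k$ is large, then
\begin{equation}\label{en}
B+N+\|G'\|+\|W\|+\|\nabla W\|+\sqrt\nu\|\nabla^2\bu\|\lesssim A+\|\bff\|.
\end{equation}
\end{lemma}
\begin{proof}
Take the real part of the inner product of \eqref{mom} with $\bw$. The left side contributes nothing, because
\[
\langle ikU^2\bw,\bw\rangle=ikA^2,\qquad \langle\nabla p,\bw\rangle=-\langle p,\dv\bw\rangle=-i\alpha m^2\|p\|^2 .
\]
The bulk viscosity gives $-\langle\nabla D,\bw\rangle=\langle D,\dv\bw\rangle=\alpha^2\|\sqrt U\rho\|^2\ge0$. For the Laplacian,
\[
-\langle\Delta\bu,\bw\rangle=\langle\nabla\bu,\nabla\bw\rangle+u'(0)\overline{w_1(0)},\qquad u'(0)=2w_1(0)+\rho(0).
\]
By \eqref{uw} and $-i\alpha w_1=w_2'+i\alpha\rho$,
\[
\langle\nabla\bu,\nabla\bw\rangle=B^2+2\langle U'\bw,\bw'\rangle+\langle U'\rho+U''G,w_1'\rangle+\langle U'w_2,i\alpha\rho\rangle .
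\]
We integrate the two middle terms by parts:
\begin{align*}
2\re\langle U'\bw,\bw'\rangle&=-|w_1(0)|^2-\langle U''\bw,\bw\rangle,\\
\langle U'\rho+U''G,w_1'\rangle&=-\rho(0)\overline{w_1(0)}-\langle(U'\rho+U''G)',w_1\rangle .
\end{align*}
The terms with $\rho(0)$ cancel, and we arrive at
\begin{equation}\label{identity}
\begin{aligned}
B^2+|w_1(0)|^2+\lambda\alpha^2\|\sqrt U\rho\|^2
={}&\langle U''\bw,\bw\rangle+\re\langle U'\rho'+(U''G)',w_1\rangle\\
&-\re\langle U'w_2,i\alpha\rho\rangle+\re\langle\bff,\bw\rangle .
\end{aligned}
\end{equation}
By Hardy's inequality, $\|U^{(i)}G\|\lesssim\|G'\|\le N+\|p\|$ for $i=1,2,3$. Together with \eqref{p-est} this gives
\[
B^2\lesssim N\big(N+\|p\|+\|\nabla p\|+\|\bff\|\big)\lesssim N\big(N+B+\|\bff\|\big).
\]
Hence $B\lesssim N+\|\bff\|$.

Next we use a weighted Hardy inequality, as in \cite{GI,GZ}. For $\theta\in(0,1)$, let $\zeta$ be a cut-off equal to $1$ on $[0,\theta]$ and supported in $[0,2\theta]$, with $|\zeta'|\lesssim1/\theta$. We have $\|\zeta\bw\|\le2\|Y(\zeta\bw)'\|$. Also $Y^2\lesssim\theta U$ on $[0,2\theta]$, and $U\gtrsim\theta$ on $[\theta,\infty)$. Therefore
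\[
N^2\lesssim\theta B^2+\theta^{-2}A^2 .
\]
Fixing $\theta$ small, we obtain $B+N\lesssim A+\|\bff\|$. The other terms of \eqref{en} are now bounded by \eqref{p-est} and \eqref{uw}.
\end{proof}

\subsection{Unique continuation from the wall}\label{S3.3}
\begin{lemma}\label{L-uc}
If $\nu$ is small and $k$ is large, then $A\lesssim\|\bff\|$.
\end{lemma}
\begin{proof}
Otherwise there are solutions, with parameters $\nu_n$ as in Lemma \ref{L-en}, $m_n\le m_0$ and $k_n\to\infty$, such that $A_n=1$ and $\|\bff_n\|\to0$. All the quantities in \eqref{en} are then bounded. So is $\alpha_n=\alpha_nA_n\lesssim B_n$. Pass to a subsequence with $\alpha_n\to\alpha\ge0$ and $m_n\to m$. Dividing \eqref{mom} by $ik_n$ and using \eqref{en}, we find
\begin{equation}\label{weak}
\big|\langle U^2\bw_n+(i\alpha_n)^{-1}\nabla p_n,\bz\rangle\big|\lesssim k_n^{-1}\big(\|\bz\|+\|\nabla\bz\|\big)\qquad\text{for }\bz\in (H^1_0)^2 .
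\end{equation}

\underline{\it Step 1. Bounded intervals.} Along a further subsequence, $p_n\to p$ and $G_n\to G$ locally uniformly on $[0,\infty)$. Since $N_n$ and $B_n$ are bounded, we may also assume that $w_{1,n}\to w_1\in L^2(\R_+)$ strongly in $L^2_{loc}(0,\infty)$. We pass to the limit in \eqref{weak}, after multiplying its second component by $i\alpha_n$. This gives
\[
U^2w_1+p=0,\qquad p'+\alpha^2U^2G=0,\qquad G'=w_1+m^2p,\qquad G(0)=0 .
\]
The function $p$ is continuous and $p/U^2=-w_1\in L^2$, so $p(0)=0$. Put $M(Y)=\sup_{[0,Y]}|G|$. On any interval $[0,R]$, the second equation gives $|p|\le C_RY^3M$. Hence
\[
|G'|\le(U^{-2}+m^2)|p|\le C_RM,\qquad M(Y)\le C_R\int_0^YM .
\]
By Gronwall's inequality $G=0$, and so $p=w_1=0$. Thus $\bw_n\to0$ in $L^2_{loc}(0,\infty)$. Since also $\|U\bw_n\|_{L^2(0,\theta)}\lesssim\theta N_n$ for every $\theta>0$, we conclude that
\begin{equation}\label{loc}
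\|U\bw_n\|_{L^2(0,R)}\to0\qquad\text{for every }R.
\end{equation}

\underline{\it Step 2. The far field.} Since $m_0<1$ and $U\to1$, we can fix $R\ge1$ such that $1-m_0^2U^2\ge c>0$ on $[R,\infty)$. Let $\chi\ge0$ be smooth, with $\chi=0$ on $[0,R]$ and $\chi=1$ on $[R+1,\infty)$. We drop the index $n$ and take $\bz=\chi(w_1+2\rho,w_2)$ in \eqref{weak}. By \eqref{en}, $\|\bz\|+\|\nabla\bz\|$ is bounded. Since $G'=w_1+\rho$,
\[
\langle(i\alpha)^{-1}\nabla p,\bz\rangle=\int\chi p\,\overline{(w_1+2\rho)}+\int\chi p'\bar G=m^2\int\chi|p|^2-\int\chi'p\bar G .
\]
The last integral tends to zero by Step 1. Hence
\[
\int\chi\Big(U^2|\bw|^2+2m^2U^2\re(w_1\bar p)+m^2|p|^2\Big)\to0 .
\]
The bracket equals $U^2|\bw|^2-m^2U^4|w_1|^2+m^2|p+U^2w_1|^2$, which is at least $cU^2|\bw|^2$ on the support of $\chi$. With \eqref{loc} this gives $A_n\to0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T-non}}
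We return to the variable $y$. For $g=0$, the bound \eqref{non} is Lemmas \ref{L-en} and \ref{L-uc}. For general $g$, take $\bb$ from Lemma \ref{L-St}(i), so that $\dv\bb=g$ and $\|\bb\|+\|\nabla\bb\|_1\lesssim\|g\|_1$. Then $(p,\bu-\bb)$ solves the system with $g=0$ and with the force
\[
\bff-ikU_s\bb-\beta_2\p_yU_se_1+\nu\Delta\bb+\lambda\nu\nabla g .
\]
By Hardy's inequality and \eqref{Ubd}, its norm is $\lesssim\|\bff\|+\|g\|_1$. This proves \eqref{non} and uniqueness.

For existence, fix $\nu$. The operator $\cL:H^1\times(H^2\cap H^1_0)^2\to H^1\times(L^2)^2$ depends continuously on $(k,m)\in[k_0,\infty)\times[0,m_0]$. By \eqref{non} it is bounded below, locally uniformly. By the method of continuity, it suffices to invert it for one pair $(k,m)$. Take $m=0$. Then $\cL$ is the sum of the Stokes operator of Lemma \ref{L-St}(ii), with pressure $p-\lambda\nu D$, and of the term $ikU_s\bu+v\p_yU_se_1$. The norm of this term is $\lesssim\|\nabla\bu\|\le(\nu k)^{-1}\nu\|\nabla^2\bu\|$. So it is a small perturbation when $\nu k$ is large. \qed

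\section{Nonlinear stability}\label{S4}
\subsection{Modified linear system and low order estimate}
All functions are now real and defined on $\Omega$. We introduce the norms
\begin{align*}
\|W\|_{X^2}&=\|W\|_{X^1}+\nu^{\frac32}\|\nabla^2p\|+\nu^{\frac52}\|\nabla^3\bu\|,\\
\|W\|_{X^3}&=\|W\|_{X^2}+\nu^{\frac52}\|\nabla^3p\|+\nu^{\frac72}\|\nabla^3D\|,\\
\|S\|_{Z^j}&=\|S\|_{Z^1}+\sqrt\nu\big(\|g\|_j+\|\bff\|_{j-1}\big),\qquad j=2,3.
\end{align*}
For $j=2,3$, the Banach space $X^j$ carries the conditions $\bu=0$ and $D=0$ on $y=0$. The space $Z^j$ carries the condition $g=0$ on $y=0$. By the definitions and Lemma \ref{L-prod},
\begin{equation}\label{emb}
\begin{gathered}
\sqrt\nu\big(\|\nabla W\|_{j-1}+\|D\|_j\big)+\|(p,v)\|_2\lesssim\|W\|_{X^j},\\
\|W\|_*\lesssim\nu^{-\frac12}\ell\|W\|_{X^2},\qquad\|\nabla\bu\|_*\lesssim\nu^{-\frac32}\|W\|_{X^2}.
\end{gathered}
\end{equation}
Multiplication by $U_s$ or by $\sqrt\nu\p_yU_s$ is bounded for $\|\cdot\|_i$, $i\le2$, uniformly in $\nu$.

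Let $\delta\in(0,1)$ be a small constant, and let
\[
\mathcal B=\{W\in X^3:\ \|W\|_{X^3}\le\delta\nu/\ell\}.
\]
Given $\tilde W\in\mathcal B$, we want to solve
\begin{equation}\label{mod}
\cL W+\big(m^2\dv(p\tu),0\big)=S .
\end{equation}
The new term loses a derivative, so we first smooth it. Let $E$ be an extension to $\mathbb T_L\times\R$ by higher-order reflection. Let $\omega_\sigma$ be a standard even mollifier, and put $J_\sigma p=\omega_\sigma*Ep$ and $J_0p=p$. Uniformly in $\sigma\in[0,L)$, the function $q=J_\sigma p$ satisfies $\|q\|_{L^\infty}\lesssim\|p\|_{L^\infty}$ and $\|\nabla^iq\|\lesssim\|\nabla^ip\|$ for $i\le3$. We study
\begin{equation}\label{reg}
\cL W+t\cT_\sigma W=S,\qquad \cT_\sigma W=\big(m^2\dv(q\tu),0\big),\qquad t\in[0,1].
\end{equation}

For any $\tilde W\in X^2$, the function $\dv(q\tu)=\tu\cdot\nabla q+q\tilde D$ vanishes on the wall. Its zero mode is $\p_yb$ with $b=(q\tilde v)_0$. For $i=1,2$, Lemma \ref{L-prod} gives
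\[
\|\dv(q\tu)\|_i\lesssim\|\tu\|_*\|\nabla q\|_i+\|q\|_*\|\tilde D\|_i,\qquad
\|b\|_{L^1}\lesssim\|q\|\|\tilde v\|,\qquad\|b\|\lesssim\|q\|_{L^\infty}\|\tilde v\|.
\]
Hence, by \eqref{emb},
\begin{equation}\label{tr}
\big\|\big(\dv(q\tu),0\big)\big\|_{Z^i}\lesssim\nu^{-1}\ell\,\|\tilde W\|_{X^2}\|W\|_{X^{i+1}},\qquad i=1,2.
\end{equation}
Let $\tilde W\in\mathcal B$, and let $W\in X^3$ solve \eqref{reg}. Theorems \ref{T-zero} and \ref{T-non}, Parseval's identity and \eqref{tr} yield
\begin{equation}\label{low}
\|W\|_{X^1}\lesssim\|S\|_{Z^1}+\delta\|W\|_{X^2}.
\end{equation}

\subsection{Estimates on high order derivatives}
\begin{proposition}\label{P-high}
Let $\delta$ and $\nu$ be small, let $\tilde W\in\mathcal B$, and let $W\in X^3$ solve \eqref{reg} with $S\in Z^j$. Assume that $j=2$ and $\sigma\ge0$, or that $j=3$ and $\sigma>0$. Then $\|W\|_{X^j}\lesssim\|S\|_{Z^j}$, uniformly in $t$ and $\sigma$.
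\end{proposition}
\begin{proof}
We apply Lemma \ref{L-pD} with $\br=\bff-U_s\p_x\bu-(v\p_yU_s+\nu\rho\p_y^2U_s)e_1$. The quantity $R_j$ in that lemma puts at most one $y$-derivative on $\rho\p_y^2U_s$. So three derivatives of $U_s$ suffice to get
\begin{equation}\label{Rj}
\nu^{j-\frac12}R_j\lesssim\|S\|_{Z^j}+\|W\|_{X^{j-1}} .
\end{equation}
For $j=2$, the same bound holds for $\nu^{3/2}\|\nabla\br\|$. It remains to estimate $\langle\Lambda p,\Lambda D\rangle$, where $\Lambda=\Delta$ if $j=2$ and $\Lambda=\nabla\Delta$ if $j=3$. The continuity equation gives
\[
\Lambda D=\Lambda g-m^2U_s\p_x\Lambda p-tm^2\,\tu\cdot\nabla\Lambda q-m^2\mathcal C .
\]

\underline{\it Step 1. The commutator.} The term $\mathcal C$ consists of $[\Lambda,U_s]\p_xp$, of $tq\Lambda\tilde D$, and of products $t\nabla^i(\nabla\tu)\nabla^l(\nabla q)$ with $i+l=j-1$. By Lemma \ref{L-prod} and \eqref{emb},
\[
\nu^j\|\mathcal C\|\lesssim\sqrt\nu\|\nabla p\|_{j-1}+\|q\|_{L^\infty}\|\tilde D\|_j+\nu\|\nabla\tu\|_*\|\nabla q\|_{j-1}\lesssim\|W\|_{X^j}.
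\]

\underline{\it Step 2. The transport terms.} The function $m^2U_s\p_x\Lambda p$ is in $L^2$ by the equation. It is orthogonal to $\Lambda p$ by Parseval's identity in $x$. Next we claim that
\begin{equation}\label{fried}
|\langle\Lambda p,\tu\cdot\nabla\Lambda q\rangle|\lesssim\|\nabla\tu\|_{L^\infty}\|\nabla^jp\|^2 .
\end{equation}
If $\sigma=0$, then $j=2$ and $\Lambda p\in H^1$, so we can integrate by parts. If $\sigma>0$, we use Friedrichs' symmetrization. Extend $\tu$ by zero, which keeps it Lipschitz, and put $f=\Lambda Ep$. Since $\nabla\omega_\sigma$ is odd, the inner product equals
\[
\frac12\iint f(z)\cdot f(z')\,\big(\tu(z)-\tu(z')\big)\cdot\nabla\omega_\sigma(z-z')\,dzdz' .
\]
As $|z||\nabla\omega_\sigma|$ is bounded in $L^1$, Young's inequality gives \eqref{fried}.

\underline{\it Step 3. Conclusion.} We have $\nu^j\|\nabla^jp\|\le\sqrt\nu\|W\|_{X^j}$ and $\|\nabla\tu\|_{L^\infty}\lesssim\nu^{-1/2}$. So Steps 1 and 2 give
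\[
\nu^{2j}|\langle\Lambda p,\Lambda D\rangle|\lesssim\|W\|_{X^j}\|S\|_{Z^j}+\sqrt\nu\|W\|_{X^j}^2 .
\]
With \eqref{Rj}, Lemma \ref{L-pD} now bounds $\nu^{j-\frac12}(\|\nabla^jp\|+\nu\|\nabla^jD\|)$. For $j=2$ we also use \eqref{dir} and the momentum equation to get $\nu\|\nabla^3\bu\|\lesssim\|\nabla\br\|+\|\nabla^2p\|+\nu\|\nabla^2D\|$. Altogether,
\[
\|W\|_{X^j}^2\lesssim\|W\|_{X^{j-1}}^2+\|S\|_{Z^j}^2+\|W\|_{X^j}\|S\|_{Z^j}+\sqrt\nu\|W\|_{X^j}^2 .
\]
Thus $\|W\|_{X^j}\lesssim\|W\|_{X^{j-1}}+\|S\|_{Z^j}$. The case $j=2$ follows from \eqref{low}, and the case $j=3$ follows from the case $j=2$.
\end{proof}

\begin{corollary}\label{C-lin}
For $\tilde W\in\mathcal B$ and $S\in Z^3$, the system \eqref{mod} has a unique solution $W\in X^3$. It satisfies $\|W\|_{X^j}\lesssim\|S\|_{Z^j}$ for $j=2,3$.
\end{corollary}
\begin{proof}
We first invert $\cL$. Suppose that $S$ has finitely many Fourier modes, and solve each by Theorem \ref{T-zero} or \ref{T-non}. The zero mode lies in $X^3$ by \eqref{zero-sol}. For $k\ne0$, the continuity equation and the second momentum equation give
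\[
\p_y\big[(1+ik\kappa m^2U_s)p-\kappa g\big]=f_2-(ikU_s+\nu k^2)v-ik\nu\p_yu .
\]
So $\bu\in H^i$ implies $p,D\in H^i$ for $i=2,3$. Also $p,D\in H^2$ implies $\bu\in H^3$, by the momentum equation. Hence $W\in X^3$. By Proposition \ref{P-high} with $t=0$ and by density, we obtain a bounded inverse $\cL^{-1}:Z^3\to X^3$.

For $\sigma>0$, the operator $\cT_\sigma:X^3\to Z^3$ is bounded. If $S'=(I+t\cT_\sigma\cL^{-1})S$, Proposition \ref{P-high} gives $\|\cL^{-1}S\|_{X^3}\lesssim\|S'\|_{Z^3}$. Hence $\|S\|_{Z^3}\le C_\sigma\|S'\|_{Z^3}$ for all $t\in[0,1]$. By the method of continuity, \eqref{reg} is solvable for $t=1$. The solutions are bounded in $X^3$ uniformly in $\sigma$. A subsequence converges in $C^1_{loc}(\overline\Omega)$ as $\sigma\to0$, and the limit solves \eqref{mod} with the same bound. The $X^2$ bound and uniqueness are Proposition \ref{P-high} with $\sigma=0$.
\end{proof}

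\subsection{Proof of Theorem \ref{T1}}
For $\bF_0=0$, put $|\bF|_j=\|(1+y)\bF\|+\sqrt\nu\|\bF\|_{j-1}$. Then $\|(0,\bF)\|_{Z^j}\lesssim|\bF|_j$.

\begin{lemma}\label{L-N}
If $|\bF|_3\le\delta\nu/\ell$ and $W,\hat W\in\mathcal B$, then
\[
\big\|\big(0,\bN(W)-\bN(\hat W)\big)\big\|_{Z^j}\lesssim\delta\|W-\hat W\|_{X^j},\qquad j=2,3.
\]
\end{lemma}
\begin{proof}
Each term of $\bN(W)-\bF$ is a product $a(W)c$. Here $a$ is a $C^3$ function with $a(0)=0$, and $c$ is an entry of $\nabla W$, $U_s\nabla W$, $v\p_yU_s$ or $\bF$. Put $d=\|W-\hat W\|_{X^j}$. By \eqref{emb} and Lemma \ref{L-prod},
\begin{align*}
\|a(W)\|_*&\lesssim\delta\sqrt\nu,&\|a(W)-a(\hat W)\|_*&\lesssim\nu^{-\frac12}\ell d,\\
\|\hat c\|_{j-1}&\lesssim\delta\sqrt\nu/\ell,&\|c-\hat c\|_{j-1}&\lesssim\nu^{-\frac12}d .
\end{align*}
Hence $\|\bN(W)-\bN(\hat W)\|_{j-1}\lesssim\delta d$.

The zero mode of $\bN(W)$ is $\p_y\bh$, where
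\begin{equation}\label{h}
\bh=-\big((1+\rho)v\bu+\Pi(p)e_2\big)_0+\p_y^{-1}\big(\rho\bF-\rho v\p_yU_se_1\big)_0 .
\end{equation}
By Hardy's inequality and \eqref{Ubd},
\[
\|\bh-\hat\bh\|\lesssim\|W-\hat W\|_{L^\infty}\|(p,v,\hat p,\hat v,y\bF)\|+\|(W,\hat W)\|_{L^\infty}\|(p-\hat p,v-\hat v)\|\lesssim\delta\sqrt\nu\,d .
\]
For the $L^1$ norm, write $((1+\rho)uv)_0=u_0v_0+u_0(\rho v)_0+((1+\rho)u_{\ne}v)_0$. Then $h_1$ is a sum of multilinear terms, bounded in $L^1$ by constant multiples of
\[
\|u_0\|_{L^\infty}\|v_0\|_{L^1},\quad\|u_0\|_{L^\infty}\|\rho\|\|v\|,\quad(1+\|\rho\|_{L^\infty})\|u_{\ne}\|\|v\|,\quad\|\rho\|\big(\|y\bF\|+\|v\|\big).
\]
Taking differences factor by factor gives $\|h_1-\hat h_1\|_{L^1}\lesssim\delta\nu d$.
\end{proof}

\begin{theorem}\label{T-nat}
Let $L<L_0$. There are $\delta,c_0>0$ such that the following holds for $0<\nu\ll1$ and $m\in[0,m_0]$. If $\bF_0=0$ and $|\bF|_3\le c_0\nu/\ell$, then \eqref{pert} has exactly one solution in $\mathcal B$. It satisfies $\|W\|_{X^j}\lesssim|\bF|_j$ for $j=2,3$.
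\end{theorem}
\begin{proof}
For $\tilde W\in\mathcal B$, let $\Phi(\tilde W)$ be the solution of \eqref{mod} with $S=(0,\bN(\tilde W))$. Its fixed points are the solutions of \eqref{pert} in $\mathcal B$. Since $\bN(0)=\bF$, Corollary \ref{C-lin} and Lemma \ref{L-N} give
\begin{equation}\label{self}
\|\Phi(\tilde W)\|_{X^j}\lesssim|\bF|_j+\delta\|\tilde W\|_{X^j},\qquad j=2,3.
\end{equation}
So $\Phi$ maps $\mathcal B$ into itself if $\delta$, and then $c_0$, are small. Let $W^{(i)}=\Phi(\tilde W^{(i)})$ for $i=1,2$. The difference $W^{(1)}-W^{(2)}$ solves \eqref{mod} with $\tu=\tu^{(1)}$ and
\[
S=\Big(-m^2\dv\big(p^{(2)}(\tu^{(1)}-\tu^{(2)})\big),\ \bN(\tilde W^{(1)})-\bN(\tilde W^{(2)})\Big).
\]
By \eqref{tr} and Lemma \ref{L-N}, $\|S\|_{Z^2}\lesssim\delta\|\tilde W^{(1)}-\tilde W^{(2)}\|_{X^2}$. By Proposition \ref{P-high}, $\Phi$ is a contraction for the $X^2$ norm. The set $\mathcal B$ is closed in $X^2$ by weak lower semicontinuity. Thus $\Phi$ has a unique fixed point, and \eqref{self} gives the bounds.
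\end{proof}

We now deduce Theorem \ref{T1}.

\underline{\it Step 1. Existence and bounds.} By interpolation, $\|\nabla\bF\|\lesssim\|\bF\|^{\frac12}\|\nabla^2\bF\|^{\frac12}\le\nu^{-\frac{21}{16}}\|\bF\|_w$. Therefore
\begin{equation}\label{FF}
|\bF|_2\lesssim\|\bF\|_w,\qquad|\bF|_3\lesssim\nu^{-\frac18}\|\bF\|_w\le\nu^{1+\eta},
\end{equation}
and Theorem \ref{T-nat} applies for small $\nu$. The norm $\|W\|_{X^2}\lesssim\|\bF\|_w$ controls all terms of $\|W\|_\fX$ except $\nabla^3p$ and $\nabla^4\bu$. Moreover $\nu^{21/8}\|\nabla^3p\|\le\nu^{1/8}\|W\|_{X^3}\lesssim\|\bF\|_w$.

For the fourth derivatives, write the momentum equation as $\nu\Delta\bu=\nu\rho\p_y^2U_se_1+\mathbf K$. By \eqref{emb} and Lemma \ref{L-N}, $\sqrt\nu\|\mathbf K\|_2\lesssim|\bF|_3$. Applying \eqref{dir} to $\p_x\bu$, mode by mode, we get
\[
\nu^{\frac72}\|\nabla^3\p_x\bu\|\lesssim\nu^{\frac52}\|\nabla^2\mathbf K\|+\nu^{\frac72}\|\nabla\p_x(\rho\p_y^2U_s)\|\lesssim|\bF|_3 .
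\]
The same bound follows for
\[
\p_y^4v=\p_y^3D-\p_y^3\p_xu\qquad\text{and}\qquad\p_y^2(\p_y^2u-\rho\p_y^2U_s)=\nu^{-1}\p_y^2K_1-\p_x^2\p_y^2u .
\]
If $\p_Y^4U_s$ is bounded, then also $\nu^{7/2}\|\p_y^2(\rho\p_y^2U_s)\|\lesssim\|p\|_2\lesssim|\bF|_3$. Multiplying by $\nu^{1/8}$ proves \eqref{main} and (i).

\underline{\it Step 2. Uniqueness.} Any solution satisfying \eqref{main} has $\|W\|_{X^3}\lesssim\nu^{-1/8}\|W\|_{\fX^\flat}\lesssim\nu^{1+\eta}$. In particular $|\rho|<1$. On the wall the continuity equation reads $(1+\rho)D=0$, so $D=0$ there. Hence $W\in\mathcal B$, and Theorem \ref{T-nat} applies.

\underline{\it Step 3. The mass.} By \eqref{zero-sol}, $p_0=h_2+\kappa\p_yv_0$ with $h_2$ from \eqref{h}. Here $h_2\in L^1$, and $\p_yv_0=-\p_y(\rho v)_0$ is integrable with integral zero. Integrating in $y$ and using $\int_0^\infty\p_y^{-1}f=-\int_0^\infty yf$, we obtain \eqref{mass}. \qed

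\begin{proof}[Proof of Proposition \ref{P-false}]
By strict convexity, $\Pi(p)>0$ for $p\ne0$. If $\iint_\Omega\rho\ge0$, then \eqref{mass} forces $\rho=v=0$. The continuity equation gives $\p_xu=0$, so $F_1=-\nu\p_y^2u$ does not depend on $x$. Since $\bF_0=0$, we get $F_1=0$, a contradiction. Thus $\iint_\Omega\rho<0$, and $\rho$ has no zeros in some rectangle. If $\p_y^4u\in L^2$, then $\p_y^2(\rho\p_y^2U_s)\in L^2$ by Theorem \ref{T1}(i). Dividing by $\rho\in H^3$ on almost every vertical segment of the rectangle, we find that $U_s\in H^4$ on an interval.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Let $W^{\rm in}$ be given by Theorem \ref{T-nat} with $m=0$. Since $\rho=0$, Step 1 above gives $\|W^{\rm in}\|_\fX\lesssim\|\bF\|_w$. We indicate the dependence of $\bN$ on $m$ by a superscript. The difference $W^m-W^{\rm in}$ solves \eqref{mod} with $\tu=\bu^m$ and
\[
S=\big(0,\bN^m(W^m)-\bN^0(W^{\rm in})\big)-m^2\big(U_s\p_xp^{\rm in}+\dv(p^{\rm in}\bu^m),\ \nu p^{\rm in}\p_y^2U_se_1\big).
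\]
Every term of $\bN^m-\bN^0$ contains $\rho=m^2p$ or $\Pi$, and $\Pi''=O(m^2)$ in $C^2$. So Lemma \ref{L-N} and its proof bound the first part of $S$ in $Z^2$ by $C\delta\|W^m-W^{\rm in}\|_{X^2}+Cm^2\|W^{\rm in}\|_{X^2}$.

In the second part, $U_s\p_xp^{\rm in}$ has no zero mode and vanishes on the wall. We estimate it by \eqref{emb}, the divergence by \eqref{tr}, and the last term by Hardy's inequality and \eqref{Ubd}. This bounds the second part in $Z^2$ by $Cm^2(\nu^{-1/2}\|W^{\rm in}\|_{X^2}+\|W^{\rm in}\|_{X^3})$. For small $\delta$, Proposition \ref{P-high} and \eqref{FF} give
\[
\|W^m-W^{\rm in}\|_{X^2}\lesssim m^2\nu^{-\frac12}\|\bF\|_w .
\]
The $X^2$ norm controls the $\fX_2$ norm, and the $L^\infty$ bound follows from \eqref{emb}. \qed

\section{Appendix}
\subsection{Estimates on Stokes equations}
If $f|_{y=0}=0$, then on each Fourier mode an integration by parts gives $\|\nabla^2f\|=\|\Delta f\|$. Applying this to $\p_xf$ and using $\p_y^3f=\p_y\Delta f-\p_y\p_x^2f$, we obtain
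\begin{equation}\label{dir}
\|\nabla^2f\|\lesssim\|\Delta f\|,\qquad\|\nabla^3f\|\lesssim\|\nabla\Delta f\|.
\end{equation}
The next lemma is classical. We include the proof for completeness.

\begin{lemma}\label{L-St}
Let $k\ne0$, $\nabla=(ik,\p_y)$, $g\in H^1(\R_+)$ and $\br\in L^2(\R_+)^2$. The constants below are absolute.
\begin{itemize}
\item[(i)] There is $\bb\in(H^2\cap H^1_0)^2$ with $\dv\bb=g$, $\|\nabla\bb\|\lesssim\|g\|$ and $\|\nabla^2\bb\|\lesssim\|\nabla g\|$.
\item[(ii)] The system $\dv\bu=g$, $-\nu\Delta\bu+\nabla p=\br$ has a unique solution in $H^1\times(H^2\cap H^1_0)^2$, and
\begin{equation}\label{St}
\|\nabla p\|+\nu\|\nabla^2\bu\|\lesssim\|\br\|+\nu\|\nabla g\|.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
By scaling and conjugation we may take $k=\nu=1$. For (i), solve $\p_y^2q-q=g$ with $\p_yq(0)=0$. Put $\psi=iq(0)ye^{-y}$ and $\bb=(iq-\p_y\psi,\p_yq+i\psi)$. The bounds follow from $\|q\|_{H^{2+l}}\lesssim\|g\|_{H^l}$, $l=0,1$.

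For (ii), part (i) reduces us to $g=0$. Then $\bu=(\p_y\psi,-i\psi)$, where $\psi\in H^2_0$ solves $\Delta^2\psi=ir_2-\p_yr_1$. The Lax-Milgram lemma gives a unique $\psi$, with $\|\psi\|_{H^2}\lesssim\|\br\|$. The equation then bounds $\p_y^4\psi$ in $H^{-1}$, hence $\psi$ in $H^3$. The two components of the system give $p$ and $\p_yp$ in $L^2$.
\end{proof}

For $k=0$, the estimate \eqref{St} is immediate from the equations. Set $\Lambda_1=\nabla$, $\Lambda_2=\Delta$ and $\Lambda_3=\nabla\Delta$.

\begin{lemma}\label{L-pD}
Let $j\in\{1,2,3\}$. Suppose that, on $\Omega$ or on one Fourier mode, $\nabla\bu\in H^1$, $p,D\in H^j$ and
\[
-\nu\Delta\bu-\lambda\nu\nabla D+\nabla p=\br,\qquad\bu|_{y=0}=0,\qquad D|_{y=0}=0 .
\]
Put $R_1=\|\br\|$, and $R_j=\|\p_x^{j-1}\br\|+\|\nabla^{j-2}\dv\br\|$ for $j=2,3$. Then
\[
\|\nabla^jp\|^2+\nu^2\|\nabla^jD\|^2+\nu^2\|\nabla^2\p_x^{j-1}\bu\|^2\lesssim R_j^2+\nu\big|\re\langle\Lambda_jp,\Lambda_jD\rangle\big| .
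\]
\end{lemma}
\begin{proof}
Taking the divergence gives
\begin{equation}\label{div}
\kappa\Delta D=\Delta p-\dv\br .
\end{equation}
For $j=1$ we test \eqref{div} with $D\in H^1_0$. For $j=2$ we test it with $\Delta D$. For $j=3$ we test its gradient with $\nabla\Delta D$. In each case
\[
\kappa\|\Lambda_jD\|^2\le\re\langle\Lambda_jp,\Lambda_jD\rangle+CR_j\|\Lambda_jD\| .
\]
With \eqref{dir}, this bounds $\nu\|\nabla^jD\|$. Next we apply \eqref{St} to each mode of $\p_x^{j-1}(p,\bu)$ and sum:
\[
\|\nabla\p_x^{j-1}p\|+\nu\|\nabla^2\p_x^{j-1}\bu\|\lesssim R_j+\nu\|\nabla^jD\| .
\]
For $j\ge2$, the other derivatives of $p$ follow from $\p_y^2p=\Delta p-\p_x^2p$ and \eqref{div}.
\end{proof}

\subsection{Nonlinear estimates}
\begin{lemma}\label{L-prod}
Let $0<\nu\ll1$ and $i+l\le j\le2$. Then
\begin{gather}
\nu^{i+l}\|\nabla^if\,\nabla^lg\|\lesssim\|f\|_*\|g\|_j,\qquad\|fg\|_j\lesssim\|f\|_*\|g\|_j,\qquad\|f\|_*\lesssim\nu^{-1}\|f\|_2,\label{prod}\\
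\|f_{\ne}\|_{L^\infty}\lesssim\ell\|\nabla f\|_1 .\label{BG}
\end{gather}
If $a\in C^3$ and $\|W\|_*,\|\hat W\|_*\le\frac12$, then $\|a(W)-a(\hat W)\|_*\lesssim\|a\|_{C^3}\|W-\hat W\|_*$.
\end{lemma}
\begin{proof}
In the variables $(x,y)/\nu$, the norm $\|f\|_j$ becomes $\nu\|f\|_{H^j}$, and $\|f\|_*$ becomes $\|f\|_{L^\infty}+\|\nabla f\|_{H^1}$. The rescaled period is at least one. So \eqref{prod} follows from the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$, with uniform constants.

By \eqref{prod} and the chain rule, $\|fg\|_*\lesssim\|f\|_*\|g\|_*$, and $\|\nabla a(V)\|_*\lesssim\|a\|_{C^3}$ whenever $\|V\|_*\le\frac12$. The last assertion follows by integrating $\nabla a$ along the segment from $\hat W$ to $W$.

Finally, \eqref{BG} is of Brezis-Gallou\"et type \cite{BG}. Each Fourier coefficient satisfies $\|f_k\|_{L^\infty}^2\le|k|^{-1}\|\nabla f_k\|^2$. Hence
\[
\sum_{k\ne0}\|f_k\|_{L^\infty}\lesssim\Big(\sum_{k\ne0}\frac1{|k|(1+\nu|k|)^2}\Big)^{\frac12}\|\nabla f\|_1\lesssim\ell\|\nabla f\|_1 .\qedhere
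\]
\end{proof}

\end{document}
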